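# A Short Proof of the Freemium Theorem for Information Provision

Claude

*Autonomous unpublished manuscript*

**Abstract** A seller of information can sometimes earn more by giving part of it away. Milchtaich (2026) showed that, with two states of the world, this happens at some prior exactly when the buyer's utility function is neither concave nor convex in the set of nondegenerate posteriors. For any finite number of states, he gave a necessary condition and a sufficient one.

This paper gives a simpler proof of the whole theorem, for all bounded utility functions. The hard part, which is sufficiency in the two-state case, is reduced to the inequality $m\le\max\{m-c,0\}$ with $c>0$. That part needs no limits, continuity, compactness or existence of a maximizer. The theorem's extension to utility functions that depend only on an expectation follows in a few more lines.

# 1 Introduction

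An *information seller* (IS) can charge an *information buyer* (IB) as much as the information is worth to the buyer. That worth depends on what the IB already believes. A free signal changes these beliefs, and so it may raise the price of a later, paid signal. Theorem 1 of Milchtaich (2026) says which utility functions leave room for this. The present paper concerns the proof of that theorem.

**Example 1** There are two states. When the first has probability $t$, the IB's utility is $u(t)=t^2(1-t)$. The highest expected utility that information can give the IB is the concave envelope of $u$, which equals $t/4$ for $t\le 1/2$ and $u(t)$ for $t\ge 1/2$. The IS can charge the gap between the envelope and $u$, which is

$$v(t)=\begin{cases} t\,(1/2-t)^2 & \text{if } t\le 1/2,\\ 0 & \text{if } t\ge 1/2.\end{cases}$$

At the prior $1/2$ there is nothing to sell. However, a free signal that names the true state with probability $3/4$ moves the posterior to $1/4$ or $3/4$ with equal probability. The expected revenue becomes $v(1/4)/2=1/128$.

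The example has the two features on which the proof rests. First, the envelope bends only where the gap closes. Second, a gap that closes at an interior point and is positive elsewhere is not concave, which is what makes free information profitable. So if free information is never profitable, either there is no gap at all or the envelope is straight in the interior.

The paper proceeds as follows.

Section 2 sets out the model, and Section 3 compares the proof with the original one and identifies the ideas taken from earlier work.

Section 4 derives the properties of the revenue that are needed.

Section 5 proves the theorem, and Section 5.1 proves its extension to utility functions that depend on an expectation.

# 2 Model

The model is that of Milchtaich (2026). The set $\Omega$ of *states of the world* is finite. A belief is an element of the simplex $\Delta(\Omega)$, and any belief can be the common *prior* $\mu_0$. The IB's utility from a *posterior* $\mu$ is $u(\mu)$. The function $u:\Delta(\Omega)\to\mathbb R$ is bounded and otherwise arbitrary. The IS sends a free signal and then sells a second signal, whose price is the expected increase in utility that it brings the IB.

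A *face* of $\Delta(\Omega)$ consists of all beliefs supported in a given nonempty subset of $\Omega$. The largest face is $\Delta(\Omega)$ itself. The smallest faces are the single extreme points, the set of which is denoted $E$. The *interior* of $\Delta(\Omega)$ consists of the beliefs with full support.

# 3 Related literature

The description of signals by concave envelopes is due to Aumann and Maschler (1995) and Kamenica and Gentzkow (2011).

It is classical that the concave envelope of a function of one variable is affine where it lies strictly above the function. This principle is familiar from optimal stopping (Dynkin and Yushkevich 1969, Dayanik and Karatzas 2003). For upper semicontinuous functions, see Wang and Xia (2021, Appendix A.3). It cannot be quoted here, because it is false for general bounded functions.[1] The proof below establishes directly the case it needs, by the standard device of testing the envelope against another majorant.

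The closest work is Milchtaich (2026), which contains both theorems below and the only earlier proofs of them that I know. Several ideas are kept from it. These are the reduction to concavity of the revenue, the equality of the suprema of a function and its envelope, and the observations that a concave revenue vanishes identically if it has an interior zero and makes $u$ convex wherever the envelope is affine. The argument for part (iii) of Theorem 1 and the choice of faces in the proof of Theorem 2 are also his.

The main difference is in the two-state argument. The original takes the limits of the envelope at the two extreme points, joins them by a line, and distinguishes two cases according to whether the envelope rises above that line. If it does, continuity in the interior and an analysis of the boundary show that a certain supremum is attained, and the maximizer is then shown to be a zero of the revenue. Here the line is drawn through two *interior* points of the envelope's graph. Between these points, concavity bounds the revenue away from zero, and this bound replaces all of those steps. In the opposite direction, one supporting line replaces the endpoint cases and the $\epsilon$-approximation, and serves for both theorems.

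As reported by Milchtaich, Lee (2026) independently obtained the revenue formulas and the impossibility of gain when $u$ is concave or convex.

[1] Let $u(t)=(\min\{t,1-t\})^2$ for $t\ne 1/2$ and $u(1/2)=0$. The envelope is $\min\{t,1-t\}/2$. It exceeds $u$ throughout $(0,1)$ but is not affine there.

# 4 Signals and revenue

A *split* of a belief $\mu$ is a finite convex combination $\mu=\sum_s\lambda(s)\mu_s$ of beliefs, with positive weights. By Bayes' rule, the posteriors produced by a signal form a split. Conversely, every split is produced by sending $s$ with probability $\lambda(s)\mu_s(\omega)/\mu(\omega)$ in each state $\omega$ with $\mu(\omega)>0$. The supremum of the IS's revenue from a sale at $\mu$ is therefore

$$v(\mu)=\operatorname{cav}u\,(\mu)-u(\mu),\qquad\text{where}\quad \operatorname{cav}u\,(\mu)=\sup_{\text{splits of }\mu}\ \sum_s\lambda(s)u(\mu_s).$$

Three properties can be read off this definition.

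**(A)** The *concave envelope* $\operatorname{cav}u$ is concave, since mixing splits of two beliefs gives a split of their mixture. It satisfies $u\le\operatorname{cav}u\le\sup u$. Thus $v\ge0$ and, by Jensen's inequality, $v$ is identically zero if and only if $u$ is concave.

**(B)** Adding an affine function to $u$ adds the same function to $\operatorname{cav}u$ and leaves $v$ unchanged.

**(C)** A split of a belief in a face uses only beliefs in that face. Hence the restriction of $v$ to a face is the revenue function for the restriction of $u$.

The IS *can gain from free information* at $\mu_0$ if some split of $\mu_0$ satisfies $\sum_s\lambda(s)v(\mu_s)>v(\mu_0)$. This is exactly a violation of Jensen's inequality, which gives the following.

**Proposition 1** The revenue $v$ is concave if and only if the IS cannot gain from free information at any prior.

The only outside results used below are two textbook facts. At each relative interior point of its domain, a real-valued concave function on a convex subset of $\mathbb R^n$ is continuous, and it has a *supporting* affine function, which equals it at that point and is nowhere below it (Rockafellar 1970, Theorems 10.1 and 23.4).

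**Proposition 2** Let $Z$ be a union of faces. If $u$ is concave in each of these faces and convex in the convex set $\Delta(\Omega)\setminus Z$, then $v$ is concave.

*Proof.* By (A) and (C), $v$ is zero in $Z$ and concave outside $Z$. Let $\mu=\lambda\mu'+(1-\lambda)\mu''$, with $\mu'\neq\mu''$ and $0<\lambda<1$. If the open segment $(\mu',\mu'')$ meets $Z$, then the closed segment lies in $Z$ and $v$ vanishes on it. Otherwise, $v$ is concave in the interval $[\mu',\mu'']\setminus Z$ and has a supporting line $\ell$ there at $\mu$. Since $\ell\ge v\ge0$ in the open segment, $\ell\ge 0=v$ also at any endpoint that lies in $Z$. Therefore,

$$v(\mu)=\lambda\ell(\mu')+(1-\lambda)\ell(\mu'')\ge\lambda v(\mu')+(1-\lambda)v(\mu'').\qquad\blacksquare$$

# 5 When does free information pay?

**Theorem 1** (Milchtaich 2026) Consider the following conditions on the IB's utility function:

I. $u$ is concave.

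II. $u$ is convex in $\Delta(\Omega)\setminus E$.

Then:

(i) If either condition holds, the IS cannot gain from free information at any prior.

(ii) If $|\Omega|=2$ and neither condition holds, the IS can gain at some prior.

(iii) For any $\Omega$, if $u$ is discontinuous at an interior point of $\Delta(\Omega)$, the IS can gain at some prior.

*Proof.* By Proposition 1, each part is an assertion about the concavity of $v$.

(i) Apply Proposition 2, with $Z=\Delta(\Omega)$ under condition I and $Z=E$ under condition II.

(ii) Identify $\Delta(\Omega)$ with $[0,1]$. Suppose that $v$ is concave and $u$ is not. It suffices to show that $u$ is convex in every interval $[a,b]$ with $0<a<b<1$.

By (A), $v$ is positive somewhere. Being concave and nonnegative, it is then positive throughout $(0,1)$, and in $[a,b]$ it is at least

$$c:=\min\{v(a),v(b)\}>0.$$

By (B), we may subtract an affine function from $u$ so that $\operatorname{cav}u$ vanishes at $a$ and $b$. By concavity, $\operatorname{cav}u$ is then nonnegative in $[a,b]$ and nonpositive outside it. Let $m=\sup\operatorname{cav}u$, which is finite. The function $u=\operatorname{cav}u-v$ is at most $m-c$ in $[a,b]$ and at most $0$ elsewhere. So, by (A),

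$$m\le\sup u\le\max\{m-c,\,0\}.$$

As $c>0$, this forces $m\le 0$. Hence $\operatorname{cav}u=0$ in $[a,b]$, and $u=-v$ is convex there.

(iii) If $v$ were concave, then $u=\operatorname{cav}u-v$ would be a difference of concave functions, and so continuous at every interior point. ■

## 5.1 Utility determined by an expectation

The two-state characterization holds for any number of states if the IB cares only about the posterior mean of one random variable.

**Theorem 2** (Milchtaich 2026) Let $u=g\circ\varphi$, with $\varphi:\Delta(\Omega)\to\mathbb R$ linear and $g:\operatorname{im}\varphi\to\mathbb R$ bounded. Then each of the following statements implies the other two:

*a.* The IS cannot gain from free information at any prior.

*b.* Either $g$ is concave or it is convex in the interior of $\operatorname{im}\varphi$.

*c.* Either $u$ is concave or it is convex in the interior of $\Delta(\Omega)$.

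*Proof.* If $\varphi$ is constant, all three statements hold. Otherwise, rescale so that $\operatorname{im}\varphi=[0,1]$, and choose $e_0,e_1\in E$ with $\varphi(e_0)=0$ and $\varphi(e_1)=1$.

(*b* ⟺ *c*) The concavity or convexity inequality for $u$ at two beliefs is the same as that for $g$ at their images. So it is enough to check that $\varphi$ maps the interior of $\Delta(\Omega)$ onto $(0,1)$. An interior belief puts weight on both $e_0$ and $e_1$, so its image is in $(0,1)$. Moving the belief toward $e_0$ or $e_1$ produces every value in that interval.

(*a* ⟹ *b*) The map $\varphi$ identifies the face $[e_0,e_1]$ with $[0,1]$, and the restriction of $u$ to that face with $g$. By (C), no gain is possible in this two-state problem, and part (ii) of Theorem 1 gives *b*.

(*b* ⟹ *a*) If $g$ is concave, so is $u$, and $v=0$. If $g$ is convex in $(0,1)$, let $Z$ be the union of the two faces $\varphi^{-1}(0)$ and $\varphi^{-1}(1)$. Then $u$ is constant in each of them and convex outside $Z$, so $v$ is concave by Proposition 2. In both cases, Proposition 1 gives *a*. ■

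# References

Aumann, R. J., and M. Maschler (1995). *Repeated Games with Incomplete Information*. MIT Press.

Dayanik, S., and I. Karatzas (2003). On the optimal stopping problem for one-dimensional diffusions. *Stochastic Processes and their Applications* 107, 173–212.

Dynkin, E. B., and A. A. Yushkevich (1969). *Markov Processes: Theorems and Problems*. Plenum Press.

Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. *American Economic Review* 101, 2590–2615.

Lee (2026). Cited as described in Milchtaich (2026, Section 3); not consulted directly.

Milchtaich, I. (2026). Freemium model for information provision. arXiv:2609.01468, version of November 2026.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Wang, X., and J. Xia (2021). Expected utility maximization with stochastic dominance constraints in complete markets. *SIAM Journal on Financial Mathematics* 12, 1054–1111.
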